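\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\Sph{\mathbb{S}}
\def\K{\mathbf{K}}
\def\w{\mathbf{w}}
\def\M{\mathcal{M}}
\def\Sw{\mathcal{S}_{\mathbf{w}}}
\def\psd{{\rm Psd}}
\def\cl{{\rm cl}}
\def\ii{{\rm i}}

\begin{document}

\title[The $\K$-moment problem beyond Carleman's condition]{The $\K$-moment problem for continuous linear functionals beyond Carleman's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K\subseteq\R^n$ be a basic closed semi-algebraic set. Lasserre proved that the associated preordering is dense in the cone $\psd(\K)$ of polynomials nonnegative on $\K$, for an $\ell_1$-norm with factorial weights. We show that the theorem remains true when the weights are raised to any power $s<1/\rho$. Here $\rho$ is the infimum of the orders of the nonconstant entire functions that are bounded on a real conic neighborhood of the directions of $\K$ at infinity. The corresponding $\K$-moment problem is then uniquely solvable, and there is an analogue for quadratic modules. The exponent $1/\rho$ is optimal for every set of directions defined by finitely many homogeneous inequalities. It exceeds Carleman's exponent $1$ exactly when no two of the directions are opposite, and it takes infinitely many values between $1$ and Stieltjes' exponent $2$. We also obtain a Positivstellensatz with smaller perturbation terms.
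\end{abstract}

\maketitle

\section{Introduction}

Let $\K\subseteq\R^n$ be defined by polynomial inequalities $g_1\geq0,\ldots,g_m\geq0$, and let $Q(g)$ and $P(g)$ be the quadratic module and the preordering generated by the $g_j$. When $\K$ is compact, every linear functional that is nonnegative on $P(g)$ comes from a measure on $\K$, by Schm\"udgen's theorem \cite{sch91}. This fails for many unbounded sets; see Scheiderer \cite{scheiderer}. Lasserre \cite{lasserre} recovered it for all $\K$ by restricting attention to functionals that are continuous for the norm
\[\Vert f\Vert_\w=\sum_\alpha w_{|\alpha|}\,|f_\alpha|,\qquad w_k=(2\lceil k/2\rceil)!.\]
He proved that such a functional has a representing measure on $\K$ once it is nonnegative on $Q(g)$. Hence the closures of $Q(g)$ and $P(g)$ for this norm equal $\psd(\K)$.

Larger weights give more continuous functionals and smaller closures, and therefore a stronger theorem. So one would like to know how fast the weights may grow. (Exponential weights only detect a compact part of $\K$; see Ghasemi, Kuhlmann and Samei \cite{gks}.) Lasserre's theorem is known to extend to Carleman's condition, which for weights reads $\sum_kw_k^{-1/k}=\infty$; see Infusino, Kuna and Rota \cite{ikr} and Schm\"udgen \cite[Theorem 14.25]{schbook}. Marshall \cite{marshall} weakened this to a density condition on the functional itself. Degree bounds for the related sum of squares approximations are studied by Klep, Magron and Sch\"otz \cite{kms}.

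Faster growth is known to be possible for special sets, under Stieltjes' condition $\sum_kw_k^{-1/2k}=\infty$. De Jeu \cite{dejeu} proved uniqueness for measures on a simplicial cone. Schm\"udgen \cite{sch20} proved existence and uniqueness when the $g_j$ generate the algebra $\R[x]$ and the moments of each $g_j$ satisfy Stieltjes' condition. These are the results closest to ours. Both rest on one-variable criteria, applied to a system of nonnegative coordinates.

\medskip
{\bf Contribution.} We relate the admissible growth to the geometry of $\K$ at infinity. For a compact subset $D$ of the unit sphere, let $\rho(D)$ be the infimum of the orders of the nonconstant entire functions on $\C^n$ that are bounded on some open cone of $\R^n$ containing $D$. Let $D_\K$ be the set of directions of $\K$ at infinity. Our main result (Theorem \ref{closure}) is that
\[\sum_kw_k^{-\rho/k}=\infty\ \mbox{ for some }\rho>\rho(D_\K)\quad\Longrightarrow\quad\cl_\w(P(g))=\psd(\K),\]
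whatever the description $g$ of $\K$. Moreover, every continuous functional that is nonnegative on $P(g)$ then has a unique representing measure, which is supported on $\K$. The same holds for $Q(g)$ if $D_\K$ is replaced by the set of directions where the leading forms of the $g_j$ are nonnegative. In particular, Lasserre's weights may be raised to any power $s<1/\rho(D_\K)$.

$\bullet$ The exponent is sharp. Let $D\neq\emptyset$ be defined by finitely many homogeneous inequalities. Then there is $g$ with $D_\K=D$ for which both density and uniqueness fail whenever $\sum_kw_k^{-\rho(D)/k}<\infty$ (Theorem \ref{sharp}). For $n\geq2$, such weights fail for \emph{every} description of \emph{every} $\K$ that contains a conic neighborhood of $D$ outside a ball (Theorem \ref{every}).

$\bullet$ One has $\rho(D)<1$ if and only if $D$ contains no two opposite directions (Theorem \ref{exponent}). So Carleman's condition can be improved for every $\K$ without opposite directions at infinity, even if the convex hull of $\K$ is $\R^n$. Already for planar cones, the critical power $s$ takes infinitely many values in $(1,2)$ (Example \ref{sectors}).

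$\bullet$ If $D_\K$ lies in an open hemisphere, Stieltjes' condition suffices for every description of $\K$. If moreover $n\geq2$ and $\K$ contains an open cone outside a ball, it is also necessary (Corollary \ref{iff}).

$\bullet$ In Lasserre's Positivstellensatz, the perturbation terms $x_i^{2k}/(2k)!$ may be replaced by $x_i^{2k}/((2k)!)^s$, for the same range of $s$ (Corollary \ref{psatz}).

One case remains open. We do not know whether divergence of the series at $\rho=\rho(D_\K)$ itself is always sufficient. It is sufficient if $D_\K$ contains opposite directions or lies in an open hemisphere.

The proof does not use one-dimensional marginals. An entire function yields a single polynomial inequality that compares two scales. We certify it at all large scales, and multiply the certificates to obtain polynomials that act as cutoff functions. It is essential that the denominator of a certificate is needed only once, however often the inequality is used. This device comes from the proofs of Schm\"udgen's theorem \cite{sch91,bw}; compare the catalytic inequalities of Fritz \cite{fritz}.

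Section 2 fixes the notation and studies $\rho(D)$. Section 3 proves the moment and closure theorems. Section 4 proves their sharpness and ends with the Positivstellensatz. Four technical lemmas, which are independent of Sections 3 and 4, are proved in the Appendix.

\section{Notation, definitions and preliminaries}

\subsection{Notation and definitions}
We write $|\cdot|$ for the Euclidean norm, $\Sph$ for the unit sphere of $\R^n$, and $\B_r$ for the closed ball of $\R^n$ with center $0$ and radius $r$. In a formula defining a polynomial or an entire function, $|x|^2$ means $x_1^2+\cdots+x_n^2$. We put $\Delta:=1+|x|^2$. The cone of sums of squares in $\R[x]$ is $\Sigma$, and $\hat h$ is the leading form of a nonzero polynomial $h$. Positive constants $C,c$ may change from line to line.

For nonzero polynomials $g=(g_1,\ldots,g_m)$, put $g_I:=\prod_{j\in I}g_j$ and
\begin{gather*}
\K:=\{x\in\R^n: g_j(x)\geq0,\ j=1,\ldots,m\},\\
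Q(g):=\Sigma+\sum_j\Sigma\,g_j,\qquad P(g):=\sum_{I\subseteq\{1,\ldots,m\}}\Sigma\,g_I.
\end{gather*}
Let $L$ be a linear functional that is nonnegative on $\Sigma$. Then $L$ satisfies the Cauchy--Schwarz inequality. If $L(1)=1$ and $a\in\Sigma$, then by Stieltjes' theorem the numbers $L(a^l)$ are the moments of a probability measure on $[0,\infty)$. In particular $L(a^l)^{1/l}$ is nondecreasing in $l$.

\subsection*{Weights}
A \emph{weight} is a positive sequence $\w=(w_k)_{k\geq0}$ with $w_0=1$, such that $r_k:=w_k^{1/k}$ tends to infinity and $r_j\leq Cr_k$ for $1\leq j\leq k$. It defines the $\ell_\w$-norm $\Vert f\Vert_\w=\sum_\alpha w_{|\alpha|}|f_\alpha|$, where $|\alpha|=\sum_i\alpha_i$, and the closure $\cl_\w$. A functional $L$ is $\ell_\w$-continuous if and only if $|L(x^\alpha)|\leq Cw_{|\alpha|}$ for all $\alpha$. Point evaluations are continuous, so $\psd(\K)$ is closed. We put
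\[\Sw(\rho):=\sum_{k\geq1}r_k^{-\rho}.\]
For $s>0$, the \emph{Gevrey weight} $\w^s$ is given by $w_k=((2\lceil k/2\rceil)!)^s$. Its series diverges if and only if $s\rho\leq1$. The weight of \cite{lasserre} is $\w^1$.

We call $\w$ \emph{indeterminate on $\K$} if some $\ell_\w$-continuous functional has two different representing measures on $\K$.

\subsection*{Directions at infinity}
For $D\subseteq\Sph$ let $\Gamma(D):=\{t\theta:t>0,\ \theta\in D\}$. Let $D_\K$ be the set of limits of sequences $x^{(j)}/|x^{(j)}|$ with $x^{(j)}\in\K$ and $|x^{(j)}|\to\infty$, and let
\[D_g:=\{\theta\in\Sph:\hat g_j(\theta)\geq0,\ j=1,\ldots,m\}.\]
Both sets are compact, and $D_\K\subseteq D_g$. A form that is positive on $D_\K$ is positive on $\K$ outside a ball, and so is bounded below on $\K$.

\begin{defn}
For compact $D\subseteq\Sph$, let $\rho(D)$ be the infimum of the orders of the nonconstant entire functions on $\C^n$ that are bounded on $\Gamma(U)$ for some open subset $U\supseteq D$ of $\Sph$.
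\end{defn}

Recall that the order of $F$ is the infimum of the $\beta>0$ for which $F(z)\exp(-|z|^\beta)$ is bounded. Clearly $\rho(D)$ increases with $D$, and $\rho(\emptyset)=0$. If $\rho(D)<\rho$, then $\rho(D')<\rho$ for all compact sets $D'$ in some neighborhood of $D$.

\subsection*{Results used}
Besides classical one-variable function theory and Haviland's theorem, we use the following facts.

\smallskip
(F1) If $L\geq0$ on $Q(g)$ and $\sum_kL(x_i^{2k})^{-1/2k}=\infty$ for every $i$, then $L$ has a unique representing measure $\mu$ on $\R^n$, and $\mu$ is supported on $\K$ \cite[Theorem 14.25]{schbook}. The polynomials are dense in $L^p(\mu)$ for $1\leq p<\infty$ \cite[Theorem 2.3]{dejeu}.

\smallskip
(F2) (Krivine--Stengle; see \cite{marbook}.) If $h>0$ on $\K$, then $ah=1+b$ for some $a,b\in P(g)$.

\smallskip
(F3) (Reznick \cite{reznick}.) If $\deg a\leq2i$ and $0<c_1\leq a/\Delta^i\leq c_2$ on $\R^n$, then $\Delta^Ma\in\Sigma$ for an integer $M$ that depends only on $n$, $i$ and $c_2/c_1$.

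\smallskip
(F4) Let $\varphi$ be plurisubharmonic on $\C^n$, let $|\zeta|=1$ and $\varphi(\zeta)>-\infty$. There is an entire function $F$ with $F(\zeta)=e^{\varphi(\zeta)}$ and
\[|F(z)|\leq C_n(1+|z|)^{2n}\exp\Big(\sup_{|z'-z|\leq1}\varphi(z')\Big),\qquad z\in\C^n.\]
Indeed, the Ohsawa--Takegoshi theorem \cite{ot}, applied one variable at a time, gives $F$ with this value at $\zeta$ and $\int_{\C^n}|F|^2e^{-2\varphi}(1+|z-\zeta|^2)^{-2n}\leq C_n'$. The pointwise bound follows from the mean value inequality.

\subsection{A preliminary result on the exponent $\rho(D)$}
The following test bounds $\rho(D)$ by means of a single polynomial.

\begin{lem}\label{test}
Let $b\in\{1,2\}$ and $0<\rho<b$. Let $p\in\R[x]$ satisfy $p=1+O(|x|^b)$ at the origin. If
\[\int_0^\infty\log|p(t\theta)|\,t^{-1-\rho}\,dt<0\qquad\mbox{for all }\theta\in D,\]
where $D\subseteq\Sph$ is compact, then $\rho(D)<\rho$.
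\end{lem}

\begin{proof}
We may assume $D\neq\emptyset$. For $\epsilon>0$ the function $\psi_\epsilon:=\frac12\log(p^2+\epsilon|x|^2)$ is continuous on $\R^n$, and $|\psi_\epsilon|\leq C_\epsilon\log(1+|x|^b)$. So
\[I_\epsilon(\beta,\theta):=\int_0^\infty\psi_\epsilon(t\theta)\,t^{-1-\beta}\,dt\]
is continuous on $(0,b)\times\Sph$. As $\epsilon\downarrow0$, $I_\epsilon(\rho,\theta)$ decreases to the integral in the statement. By compactness and continuity there are $\epsilon,c>0$, $\beta\in(0,\rho)$ and an open set $U\supseteq D$ with $I_\epsilon(\beta,\cdot)\leq-c$ on $U$. Put
\[F(z):=\prod_{j\geq1}p(j^{-1/\beta}z).\]
Since $\beta<b$ and $\log|p(z)|\leq C\log(1+|z|^b)$, the product converges, $\log|F(z)|\leq C|z|^\beta$, and $F(0)=1$. Moreover, as $R\to\infty$,
\[\frac{\log|F(R\theta)|}{R^\beta}\leq\frac1{R^\beta}\sum_{j\geq1}\psi_\epsilon\big((j/R^\beta)^{-1/\beta}\theta\big)\longrightarrow\int_0^\infty\psi_\epsilon(y^{-1/\beta}\theta)\,dy=\beta I_\epsilon(\beta,\theta).\]
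These Riemann sums converge uniformly in $\theta$, because the integrand has the decreasing integrable majorant $C_\epsilon\log(1+y^{-b/\beta})$. Thus $F$ tends to $0$ at infinity on $\Gamma(U)$. So it is nonconstant and bounded there.
\end{proof}

\begin{thm}\label{exponent}
Let $D\subseteq\Sph$ be compact and nonempty.

{\rm (a)} One has $1/2\leq\rho(D)\leq1$. If $D$ lies in an open hemisphere, then $\rho(D)=1/2$.

{\rm (b)} One has $\rho(D)<1$ if and only if $D\cap(-D)=\emptyset$.
\end{thm}

\begin{proof}
The function $\cos z_1$ gives $\rho(D)\leq1$. If a linear form $\ell$ is positive on $D$, then $\cos\sqrt{\ell(z)}$ gives $\rho(D)\leq1/2$.

By the Phragm\'en--Lindel\"of principle, an entire function of one variable is constant if it has order $<1/2$ and is bounded on a ray, or has order $<1$ and is bounded on a line. Let $F$ be bounded on $\Gamma(U)$, with $U\supseteq D$ open. If its order is $<1/2$, then $F=F(0)$ on $\Gamma(U)$. If its order is $<1$, then $F=F(0)$ on $\Gamma(U\cap(-U))$. An entire function that is constant on a nonempty open subset of $\R^n$ is constant. This proves (a) and the ``only if'' part of (b).

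Now let $D\cap(-D)=\emptyset$. Approximate the odd function ${\rm dist}(\theta,-D)-{\rm dist}(\theta,D)$ on $\Sph$ by an odd polynomial, and homogenize with powers of $|x|^2$. This gives a form $h$ of degree $2l+1\geq3$ that is positive on $D$. For small real $\epsilon$ put
\[p(x):=\prod_{i=1}^{l+1}(1-i|x|^2)+\epsilon\,h(x).\]
With $\tau=\epsilon h(\theta)$ we have $p(t\theta)=\prod_\nu(1-a_\nu t)$, where the $a_\nu=a_\nu(\tau)$ are the roots of $\prod_i(a^2-i)+\tau a$. For small $\tau$ these roots are real, simple and nonzero, and their sum is $0$. A primitive of $t^{-2}\log|1-at|$ is $(a-1/t)\log|1-at|-a\log t$. Hence
\[\int_0^\infty\log|p(t\theta)|\,t^{-2}\,dt=\sum_\nu a_\nu\log|a_\nu|=:I(\tau).\]
We have $I(0)=0$. At $\tau=0$, both roots $\pm\sqrt i$ have derivative $-\frac12\prod_{j\neq i}(i-j)^{-1}$. Therefore
\[I'(0)=-\frac12\sum_{i=1}^{l+1}\frac{\log i}{\prod_{j\neq i}(i-j)}.\]
The sum is a divided difference of the logarithm. It equals $\log^{(l)}(\xi)/l!$ for some $\xi\in[1,l+1]$, so it is not zero. For small $\epsilon$ of the appropriate sign we get $I(\epsilon h(\theta))<0$ on $D$. Lemma \ref{test}, with $b=2$, gives $\rho(D)<1$.
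\end{proof}

\section{The $\K$-moment problem beyond Carleman's condition}

In this section, $(\M,D)$ denotes either of the pairs
\[(P(g),D_\K)\qquad\mbox{and}\qquad(Q(g),D_g).\]
The next observation removes the dependence on the description of $\K$ in the first case.

\begin{lem}\label{change}
If $h_1,\ldots,h_r$ are positive on $\K$, there is $q\in P(g)$ such that $(1+q)P(g,h)\subseteq P(g)$.
\end{lem}

\begin{proof}
By (F2), $a_ih_i=1+b_i$ with $a_i,b_i\in P(g)$. So $(1+b_i)h_i=a_ih_i^2\in P(g)$. Take $1+q=\prod_i(1+b_i)$.
\end{proof}

\begin{thm}\label{moment}
Let $L$ be a linear functional that is nonnegative on $\M$. Suppose that for some $s>0$ with $s\rho(D)<1$,
\begin{equation}\label{growth}
L(|x|^{2N})\leq N^{2sN}\qquad\mbox{for infinitely many }N.
\end{equation}
Then $L$ has a unique representing measure on $\R^n$, and this measure is supported on $\K$.
\end{thm}

\begin{proof}
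If $L(1)=0$, then $L=0$. Otherwise we may assume $L(1)=1$, after increasing $s$ slightly. For $N$ as in (\ref{growth}) and $k\leq N$ we have $L(x_i^{2k})^{1/2k}\leq N^s$. So (F1) applies if $s<1$.

Assume $s\geq1$. Choose $s'>s$ and $\rho$ with $\rho(D)<\rho<1/s'$. Choose an integer $d\geq2$ with $2d(s'-s)\geq1$, and put $E:=1+|x|^{2d}$.

\smallskip
{\it Step 1: one inequality at all large scales.} We claim that there are $q\in\M$, numbers $T>1$ and $t_0\geq1$, integers $M\geq0$ and $1\leq k\leq T^\rho$, and $p\in\R[x]$ with $p(0)=1$, such that
\begin{equation}\label{basic}
(1+q)\,\Delta\Big(\frac xt\Big)^M\left[E\Big(\frac x{Tt}\Big)^k-E\Big(\frac xt\Big)\,p\Big(\frac xt\Big)^2\right]\in\M\qquad\mbox{for all }t\geq t_0.
\end{equation}
For $\M=Q(g)$ this follows from Lemmas \ref{needle} and \ref{certificate}, with $q=0$.

Let $\M=P(g)$. By Theorem \ref{exponent}, $D\cap(-D)=\emptyset$. Choose an open set $U\supseteq D$, disjoint from $-D$, whose compact subsets $D'$ all satisfy $\rho(D')<\rho$. Let $\chi:\Sph\to[0,1]$ be continuous, equal to $1$ on $D$ and to $0$ outside $U$. Choose nonconstant forms $h_1$ and $h_2$, of even and odd degree respectively, which approximate
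\[\chi(\theta)+\chi(-\theta)-\tfrac12\qquad\mbox{and}\qquad\chi(\theta)-\chi(-\theta)\]
within $1/8$ on $\Sph$. Both are positive on $D$. If both are nonnegative at $\theta$, then $\chi(\theta)\geq1/8$. So $D_h\subseteq U$ and $\rho(D_h)<\rho$. Adding constants, we make $h_1,h_2$ positive on $\K$ without changing $D_h$. Now apply Lemmas \ref{needle} and \ref{certificate} to $h$, and then Lemma \ref{change}. This proves (\ref{basic}).

\smallskip
{\it Step 2: multiplying the inequalities.} Fix $t\geq t_0$ and a large $N$ satisfying (\ref{growth}). From now on, constants $C$ depend on neither $t$ nor $N$. Let $J$ be the least integer with $T^J\geq N^{s'}$. Then $J$ is comparable to $\log N$, and $k^J\leq(TN^{s'})^\rho$. Hence
\begin{equation}\label{small}
J^3k^J=o(N).
\end{equation}
Let $\Delta_j,E_j,p_j$ be the polynomials $\Delta,E,p$ evaluated at $x/(tT^j)$, and put
\[\Omega:=(1+q)\prod_{j=0}^{J-1}\Delta_j^M,\qquad\Pi_j:=\prod_{i=j}^{J-1}p_i^{k^i},\qquad\Pi:=\Pi_0,\qquad \Pi_J=1.\]
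For $a,b\in\Sigma$ write $a\preceq b$ if $\Omega\,(b-a)\in\M$. This relation is transitive, holds when $b-a\in\Sigma$, and is preserved under multiplication by elements of $\Sigma$. So $a\preceq b$ and $a'\preceq b'$ imply $aa'\preceq ba'\preceq bb'$, with the same multiplier $\Omega$. Since $\Omega-1\in\M$,
\begin{equation}\label{transfer}
a\preceq b\quad\Longrightarrow\quad L(a)\leq L(\Omega a)\leq L(\Omega b).
\end{equation}
We have $1\preceq E_j$, and $E_jp_j^2\preceq E_{j+1}^k$ for $j<J$ by (\ref{basic}). Downward induction on $j$ gives $E_j^{k^j}\Pi_j^2\preceq E_J^{k^J}$. Also $p_j^{2l}\preceq E_{j+1}^{k^{j+1}}$ for $0\leq l\leq k^j$. Therefore
\begin{equation}\label{products}
E_0\Pi^2\preceq E_J^{k^J},\qquad(p_j^l\,\Pi_{j+1})^2\preceq E_J^{k^J}\quad(0\leq j<J,\ 0\leq l\leq k^j).
\end{equation}

\smallskip
{\it Step 3: use of the growth condition.} Let $\sigma$ be a probability measure on $[0,\infty)$ with $L(|x|^{2l})=\int r^{2l}d\sigma(r)$ for all $l$. Put $v:=\max(1,r/N^s)$, so that $\int v^{2N}d\sigma\leq2$. At $|x|=r$ we have $\Delta_j\leq2N^{2s}v^2$. By the choice of $d$, we also have $E_J\leq(1+1/N)v^{2d}$. The Cauchy--Schwarz inequality gives
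\[L\big(\Omega E_J^{J^3k^J}\big)^2\leq L((1+q)^2)\,(2N^{2s})^{2MJ}\Big(1+\frac1N\Big)^{2J^3k^J}\int v^{4MJ+4dJ^3k^J}d\sigma.\]
By (\ref{small}), the right side is at most $e^{CJ^2}$ for large $N$. If $a\preceq E_J^{k^J}$, then (\ref{transfer}) yields $L(a^{J^3})\leq e^{CJ^2}\leq2^{J^3}$. Hence, for large $N$,
\begin{equation}\label{bounded}
a\preceq E_J^{k^J}\quad\Longrightarrow\quad L(a^l)\leq2^l\quad(0\leq l\leq J^3).
\end{equation}

\smallskip
{\it Step 4: $\Pi$ is close to $1$.} Consider the seminorm $\Vert a\Vert_L:=L(a^2)^{1/2}$ and the identity
\[1-\Pi=\sum_{j=0}^{J-1}\ \sum_{l=0}^{k^j-1}(1-p_j)\,p_j^l\,\Pi_{j+1}.\]
Since $p(0)=1$, we have $L((1-p_j)^4)^{1/4}\leq C/(tT^j)$. By the Cauchy--Schwarz inequality, (\ref{products}) and (\ref{bounded}), and because $k<T$,
\begin{equation}\label{close}
\Vert1-\Pi\Vert_L\leq\frac Ct\sum_{j\geq0}\Big(\frac kT\Big)^j\leq\frac Ct.
\end{equation}

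\smallskip
{\it Step 5: existence.} Put $y:=(\Pi,x_1\Pi,\ldots,x_n\Pi)$, and define $\Lambda_N(\phi):=L(\phi(y))$ for $\phi\in\R[Y_0,\ldots,Y_n]$. The polynomial $2t^2E_0-\Delta$ is a nonnegative polynomial in $|x|^2\in[0,\infty)$, so it lies in $\Sigma$. As $|y|^2=\Delta\Pi^2$, (\ref{products}) and (\ref{bounded}) give
\[\Lambda_N(Y^\alpha)^2\leq L(|y|^{2|\alpha|})\leq(2t)^{2|\alpha|}\qquad(|\alpha|\leq J^3).\]
Keep $t$ fixed. Along a subsequence of the integers $N$, the $\Lambda_N$ converge pointwise to a functional $\Lambda$ with $|\Lambda(Y^\alpha)|\leq(2t)^{|\alpha|}$.

For $f\in\R[x]$, fix an integer $\nu$ with $2\nu>\deg f$ and put
\[\tilde f:=Y_0^{2\nu}f(Y_1/Y_0,\ldots,Y_n/Y_0).\]
Then $\tilde f(y)=\Pi^{2\nu}f$, and $\tilde f$ vanishes where $Y_0=0$. Each $\Lambda_N$ is nonnegative on $Q(\tilde g)$, and hence so is $\Lambda$. By (F1), $\Lambda$ has a unique representing measure $\lambda_t$, supported on the set where all $\tilde g_j\geq0$.

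If $f\in\psd(\K)$, then $\tilde f\geq0$ on that set, so $\lim_NL(\Pi^{2\nu}f)\geq0$. On the other hand, by (\ref{bounded}) and (\ref{close}),
\[|L(f)-L(\Pi^{2\nu}f)|\leq\Vert1-\Pi\Vert_L\sum_{i=0}^{2\nu-1}L(\Pi^{4i})^{1/4}L(f^4)^{1/4}\leq\frac{C_f}t.\]
Thus $L(f)\geq-C_f/t$ for all $t\geq t_0$, and so $L(f)\geq0$. By Haviland's theorem, $L$ has a representing measure on $\K$.

\smallskip
{\it Step 6: uniqueness.} Let $\mu$ be any representing measure of $L$ on $\R^n$. Its image under $y$ represents $\Lambda_N$. As $\lambda_t$ is determinate, these images converge weakly to $\lambda_t$ along the subsequence, by the method of moments. If $\phi$ is bounded and $1$-Lipschitz on $\R^n$, then
\[\int|\phi(x)-\phi(\Pi(x)x)|\,d\mu\leq L(|x|^2)^{1/2}\Vert1-\Pi\Vert_L\leq\frac Ct.\]
So $\int\phi\,d\mu=\lim_{t\to\infty}\int\phi(Y_1,\ldots,Y_n)\,d\lambda_t$, which does not depend on $\mu$.
\end{proof}

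For directions in an open hemisphere we can reach the endpoint $\rho=1/2$. We combine Lemma \ref{change} with the classical substitution of squares, used for instance in \cite{dejeu}. In contrast with \cite{sch20}, nothing is assumed about the generators.

\begin{prop}\label{stieltjes}
Suppose that $D_\K$ lies in an open hemisphere and that $\Sw(1/2)=\infty$. Then every $\ell_\w$-continuous functional $L$ that is nonnegative on $P(g)$ has exactly one representing measure on $\K$.
\end{prop}

\begin{proof}
There are $n$ independent linear forms that are positive on $D_\K$. Adding constants gives affine coordinates $y_1,\ldots,y_n$ that are positive on $\K$. By Lemma \ref{change} there is $q\in P(g)$ such that $L'(f):=L((1+q)f)$ is nonnegative on $P(g,y)$.

Embed $\R[x]=\R[y]$ in $\R[\xi]$ by $y_i=\xi_i^2$. Let $\mathcal E:\R[\xi]\to\R[y]$ be the average over the sign changes of the $\xi_i$, and put $\tilde L:=L'\circ\mathcal E$. Any $h\in\R[\xi]$ can be written $\sum_{\beta\in\{0,1\}^n}\xi^\beta h_\beta(y)$, and then $\mathcal E(h^2)=\sum_\beta y^\beta h_\beta^2$. So $\tilde L$ is nonnegative on the quadratic module of $\R[\xi]$ generated by $g$. Moreover,
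\[\tilde L(\xi_i^{2k})=L((1+q)y_i^k)\leq CL(y_i^{2k})^{1/2}\leq(Cr_{2k})^k,\qquad\sum_kr_{2k}^{-1/2}=\infty.\]
Hence (F1) applies to $\tilde L$. Its unique representing measure is invariant under sign changes. The image $\mu'$ of this measure is supported on $\K$ and represents $L'$. Averaging shows that $\R[x]$ is dense in $L^4(\mu')$.

Choose polynomials $h_j\to1/(1+q)$ in $L^4(\mu')$. Then $a_j:=1-(1+q)h_j\to0$ in $L^2(\mu')$, so $L(a_j^2)\leq L'(a_j^2)\to0$. Therefore
\[L(f)=\lim_jL'(fh_j)=\int\frac f{1+q}\,d\mu',\qquad f\in\R[x].\]
Finally, if a measure $\mu$ on $\K$ represents $L$, then the symmetric lift of $(1+q)\mu$ represents $\tilde L$. So $(1+q)\mu=\mu'$.
\end{proof}

\subsection*{The $\ell_\w$-closures}

\begin{thm}\label{closure}
Let $\w$ be a weight with $\Sw(\rho)=\infty$ for some $\rho>\rho(D)$. Then every $\ell_\w$-continuous functional that is nonnegative on $\M$ has a unique representing measure, which is supported on $\K$, and
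\[\cl_\w(\M)=\psd(\K).\]
In particular, this holds for $\w^s$ whenever $s\rho(D)<1$.
\end{thm}

\begin{proof}
Choose $1/\rho<s_1<s$ with $s\rho(D)<1$. As the series diverges, $r_k\leq k^{s_1}$ for infinitely many $k$. For such a $k$ put $N=\lfloor k/2\rfloor$. Then $r_{2N}\leq CN^{s_1}$. So a continuous $L$ satisfies $L(|x|^{2N})\leq Cn^Nr_{2N}^{2N}\leq N^{2sN}$ when $k$ is large, and Theorem \ref{moment} applies.

Since $\psd(\K)$ is closed, it contains $\cl_\w(\M)$. If $f\notin\cl_\w(\M)$, the Hahn--Banach theorem gives a continuous $L$ with $L\geq0$ on $\M$ and $L(f)<0$. This $L$ is given by a measure on $\K$, so $f\notin\psd(\K)$.
\end{proof}

By (F1) and Proposition \ref{stieltjes}, the same separation argument gives $\cl_\w(P(g))=\psd(\K)$ in two endpoint cases: if $\Sw(1)=\infty$, or if $\Sw(1/2)=\infty$ and $D_\K$ lies in an open hemisphere.

\section{Sharpness of the exponent}

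With a weight $\w$ we associate the continuous nondecreasing function
\[\omega(t):=\log(1+t^2)+\log\sup_{k\geq0}\frac{t^k}{w_k}\geq0.\]
Then $|f(x)|\leq\Vert f\Vert_\w\,e^{\omega(|x|)}$ on $\R^n$. Since $t^k/w_k\leq\prod_{j=1}^k(Ct/r_j)$, the second term of $\omega$ is at most $\sum_j\log^+(Ct/r_j)$. Integrating term by term, we get
\begin{equation}\label{integral}
\Sw(\rho)<\infty\quad\Longrightarrow\quad\int_1^\infty\omega(t)\,t^{-1-\rho}\,dt<\infty.
\end{equation}
As in the one-variable theory of M.~Riesz and Mergelyan (see \cite{koosis}), the obstructions come from bounded point evaluations.

\begin{lem}\label{indet}
Let $z_0\in\C^n$ satisfy $|p(z_0)|\leq C\sup_{x\in\K}|p(x)|e^{-\omega(|x|)}$ for all $p\in\C[x]$. Suppose that some $a\in\R[x]$ of degree $2$ vanishes at $z_0$ and nowhere on $\K$. Then $\w$ is indeterminate on $\K$.
\end{lem}

\begin{proof}
The functions $pe^{-\omega}$ vanish at infinity. By the Hahn--Banach and Riesz theorems, there is a complex measure $\nu$ on $\K$ with $\int e^{\omega}d|\nu|<\infty$ and $\int p\,d\nu=p(z_0)$ for all $p$. As $\nu(\K)=1$, the signed measure $a\,{\rm Re}\,\nu$ is not zero. It annihilates $\R[x]$. So its positive and negative parts are different measures with equal moments, and those of degree $k$ are $O(w_k)$.
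\end{proof}

\subsection{Optimality for each set of directions}

\begin{thm}\label{sharp}
Let $h_1,\ldots,h_m$ be nonconstant forms with $D:=D_h\neq\emptyset$. There is a finite family $g$ with $D_\K=D_g=D$ and the following property. For every weight with $\Sw(\rho(D))<\infty$, one has $\cl_\w(P(g))\neq\psd(\K)$, and $\w$ is indeterminate on $\K$.
\end{thm}

\begin{proof}
Put $\rho=\rho(D)$, $d_j=\deg h_j$ and $V:=(\B_2+\Gamma(D))\setminus\B_2$. On $V$ we have $h_j\geq-C|x|^{d_j-1}$. Let $b_j$ be the integer with $2b_j\in\{3d_j-2,3d_j-1\}$, and put
\[g_j:=h_j^3+C_1\Delta^{b_j}\quad(1\leq j\leq m),\qquad g_{m+1}:=(|x|^2-1)^3.\]
For large $C_1$, all $g_j$ are at least $1$ on $V$. So $V\subseteq\K$ and $D\subseteq D_\K\subseteq D_g=D$.

We claim that
\begin{equation}\label{maxp}
\max_{\B_2}|p|\leq C\sup_{x\in V}|p(x)|e^{-\omega(|x|)},\qquad p\in\C[x].
\end{equation}
We may assume that $p$ is real and $|p|\leq e^\omega$ on $V$. Let $\max_{\B_2}|p|=|p(a)|=e^H$ with $a\in\B_2$, and suppose $H\geq\omega(6)$. Put $p_a(x):=p(a+x)/p(a)$. For $\theta\in D$ and $t>0$, the point $a+t\theta$ lies in $\B_2\cup V$, and it lies in $V$ if $t>4$. Thus $|p_a(t\theta)|\leq1$ for $t\leq4$, and
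\[\int_0^\infty\log|p_a(t\theta)|\,t^{-1-\rho}dt\leq\int_4^\infty(\omega(2+t)-H)\,t^{-1-\rho}dt.\]
By (\ref{integral}), this is negative once $H$ exceeds a constant independent of $p$. If $\rho<1$, that contradicts Lemma \ref{test} with $b=1$. If $\rho=1$, then $D$ contains a pair $\pm\theta$. Lemma \ref{test}, applied to $p_a(x)p_a(-x)$ with $b=2$, then gives $\rho(\{\pm\theta\})<1$, contrary to Theorem \ref{exponent}. This proves (\ref{maxp}).

Lemma \ref{indet}, with $z_0=0$ and the polynomial $|x|^2$, shows that $\w$ is indeterminate on $\K$.

Suppose now that $f:=|x|^2-1\in\psd(\K)$ is the $\ell_\w$-limit of polynomials $f_l=\sum_I\sigma_{I,l}\,g_I$ with $\sigma_{I,l}\in\Sigma$. On $V$ we have $0\leq\sigma_{I,l}\leq f_l\leq Ce^\omega$. By (\ref{maxp}), the $\sigma_{I,l}$ are uniformly bounded on $\B_1$. We may take $C_1$ so large that $g_1,\ldots,g_m\geq0$ on $\B_1$. Then $f_l\geq-C(1-|x|^2)^3$ on $\B_1$. In the limit we get $1-|x|^2\leq C(1-|x|^2)^3$ on $\B_1$, which is false near the unit sphere.
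\end{proof}

\subsection{An obstruction for every description of $\K$}
We say that $\K$ is \emph{thick along} a compact set $D\subseteq\Sph$ if $\K\supseteq\Gamma(U)\setminus\B_r$ for some open set $U\supseteq D$ and some $r$. For example, this holds if all $\hat g_j$ are positive on $D$.

\begin{prop}\label{bpe}
Let $\emptyset\neq D\subseteq U\subseteq\Sph$, with $D$ compact and $U$ open, and let $r>0$. Put $\rho=\rho(D)$ and suppose $\Sw(\rho)<\infty$. There is $C$ such that every $p\in\C[x]$ with $|p(x)|\leq e^{\omega(|x|)}$ on $\Gamma(U)\setminus\B_r$ satisfies $|p(z)|\leq C\exp(|z|^\rho)$ on $\C^n$.
\end{prop}

\begin{proof}
Otherwise there are such polynomials $p_j$ with $H_j:=\max_z|p_j(z)|\exp(-|z|^\rho)\to\infty$. Let the maximum be attained at $z_j$. Then $t_j:=|z_j|\to\infty$. Indeed, if a subsequence of $(z_j)$ were bounded, Montel's theorem would give a limit of the $p_j/H_j$ that is a nonzero entire function vanishing on $\Gamma(U)\setminus\B_r$. We may assume that $H_j\geq1$, $t_j>r$, and $\zeta_j:=z_j/t_j\to\zeta$. Put
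\[q_j(z):=p_j(t_jz)/H_j,\qquad u_j:=t_j^{-\rho}\log|q_j|,\qquad\omega_j(t):=t_j^{-\rho}\omega(t_jt).\]
Then
\[u_j(z)\leq|z|^\rho,\qquad u_j(\zeta_j)=1,\qquad u_j(x)\leq\omega_j(|x|)\ \mbox{ on }\Gamma(U)\setminus\B_{r/t_j}.\]
By (\ref{integral}), for every $\delta>0$,
\begin{equation}\label{tail}
\int_\delta^\infty\omega_j(t)\,t^{-1-\rho}dt=\int_{\delta t_j}^\infty\omega(t)\,t^{-1-\rho}dt\longrightarrow0.
\end{equation}
As $\omega_j$ is nondecreasing, it also tends to $0$ pointwise.

\smallskip
{\it Case $\rho=1$.} By Theorem \ref{exponent}, $W:=U\cap(-U)$ is not empty. The set $\Gamma(W)\cap\B_1$ contains a cube. So Chebyshev's inequality, applied in each variable, gives $R>0$ such that any form of degree $l$ bounded by $1$ on $W$ is bounded by $(R/2)^l$ on the unit ball of $\C^n$.

For $\theta\in W$ and real $t$ we have $u_j(t\theta)\leq r/t_j+\omega_j(|t|)$. The Poisson inequality in the two half-planes gives, for complex $\tau$ with $|\tau|=R$,
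\[u_j(\tau\theta)\leq\epsilon_j:=\frac r{t_j}+\omega_j(2R)+3R\int_{2R}^\infty\omega_j(t)\,t^{-2}dt,\]
and $\epsilon_j\to0$. By Cauchy's estimate, the homogeneous part of degree $l$ of $q_j$ is bounded by $R^{-l}e^{\epsilon_jt_j}$ on $W$. Summing over $l$ gives $e^{t_j}=|q_j(\zeta_j)|\leq2e^{\epsilon_jt_j}$, a contradiction.

\smallskip
{\it Case $\rho<1$.} Let $D'\subseteq U$ be a compact neighborhood of $D$, and let $\lambda>0$. Applying (F4) to $\lambda u_j$ gives entire functions $F_j$ with $F_j(\zeta_j)=e^\lambda$. They are locally uniformly bounded. Each is a polynomial, because $u_j$ has logarithmic growth. By Lemma \ref{twoconstants}, for $x\in\Gamma(D')$, $|x|\geq R_0$ and $|z-x|\leq|x|^{1-\rho}$,
\begin{equation}\label{Fj}
|F_j(z)|\leq C|x|^{2n}\exp\Big(\lambda\omega_j(2|x|)+\lambda C_0|x|^{\rho-1}(1+|z-x|)\Big),
\end{equation}
where $C,C_0,R_0$ depend on neither $j$ nor $\lambda$. Pass to a subsequence converging locally uniformly to an entire function $F$. Then $F(\zeta)=e^\lambda$.

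Suppose that $F$ is a polynomial. By (\ref{Fj}) it is $O(|x|^{2n})$ on an open cone, so $\deg F\leq2n$. Also $|F|\leq Ce^{\lambda/2}$ on a fixed real ball far out in $\Gamma(D')$. Norms on the polynomials of degree at most $2n$ are equivalent, so $e^\lambda\leq Ce^{\lambda/2}$ with $C$ independent of $\lambda$. We fix $\lambda$ so large that this is false. Then $F$ is not a polynomial.

Choose $\alpha$ with $\partial^\alpha F(0)\neq0$ and $|\alpha|(1-\rho)\geq2n+2$. For large $j$, let $A_j$ and $A$ be obtained from $\partial^\alpha F_j/\partial^\alpha F_j(0)$ and $\partial^\alpha F/\partial^\alpha F(0)$ by taking the real parts of the Taylor coefficients. Then $A_j(0)=1$ and $A_j\to A$ locally uniformly. By (\ref{Fj}) and Cauchy's estimate,
\[|A_j(x)|\leq C|x|^{-2}e^{\lambda\omega_j(2|x|)}\qquad(x\in\Gamma(D),\ |x|\geq R_0).\]
So Lemma \ref{peak} applies to $A$. With $\kappa$ and $\Phi$ from that lemma, put $G_j:=\Phi(Y_{A_j})$. This is a real polynomial with $G_j(0)=1$. Since $1-Y_{A_j}=2A_j-\Delta A_j^2$, we have $|G_j(x)|\leq C|x|^{-2}e^{C\omega_j(2|x|)}$ in the same range of $x$.

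Hence there is $R_1\geq2$, independent of $j$, with $\log|G_j(t\theta)|\leq C\omega_j(2t)$ for $\theta\in D$ and $t\geq R_1$. For large $j$ we have $0\leq\kappa Y_{A_j}\leq1$ on $\Gamma(D)\cap\B_{R_1}$, so $|G_j|\leq1$ there. By locally uniform convergence, also $|G_j(t\theta)|\leq1-c$ for $\theta\in D$ and $1\leq t\leq2$. Together with (\ref{tail}), this gives for large $j$
\[\int_0^\infty\log|G_j(t\theta)|\,t^{-1-\rho}dt<0\qquad\mbox{for all }\theta\in D.\]
Lemma \ref{test} now gives $\rho(D)<\rho$, a contradiction.
\end{proof}

The next proof shrinks the Motzkin polynomial to a point. Such rescalings are used in \cite{scheiderer} to rule out degree bounds, and in \cite{bbcp} for sums of squares of smooth functions.

\begin{thm}\label{every}
Let $n\geq2$, let $\K$ be thick along $D\neq\emptyset$, and suppose $\Sw(\rho(D))<\infty$. Then $\w$ is indeterminate on $\K$, and $\cl_\w(P(g))\neq\psd(\K)$ for every description $g$ of $\K$. In fact, the closure misses a polynomial of degree $6$ that is nonnegative on $\R^n$.
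\end{thm}

\begin{proof}
Indeterminacy follows from Proposition \ref{bpe} and Lemma \ref{indet}, with $z_0=(\ii,0,\ldots,0)$ and the polynomial $1+x_1^2$.

Since $\K$ has interior points, there is $a$ with $g_j(a)>0$ for all $j$. The Motzkin polynomial $f=x_1^4x_2^2+x_1^2x_2^4-3x_1^2x_2^2+1$ is nonnegative and is not in $\Sigma$. For $0<\epsilon\leq1$, the polynomials $f_\epsilon(x):=\epsilon^6f((x-a)/\epsilon)$ have bounded $\ell_\w$-norms. Suppose that all of them lie in $\cl_\w(P(g))$. Choose
\[F_\epsilon=\sum_Ig_I\sum_ih_{I,i}^2\qquad\mbox{with}\qquad\Vert F_\epsilon-f_\epsilon\Vert_\w\leq\epsilon^7.\]
For every complex unit vector $(c_i)$ we have $|g_I(\sum_ic_ih_{I,i})^2|\leq F_\epsilon\leq Ce^\omega$ on $\K$. By Proposition \ref{bpe}, $|g_I(z)|\sum_i|h_{I,i}(z)|^2$ is locally bounded on $\C^n$, uniformly in $\epsilon$.

Thus the vector-valued map $H_\epsilon:=(\sqrt{g_I}\,h_{I,i})_{I,i}$ is holomorphic on a fixed complex ball around $a$, and its Euclidean norm is bounded there independently of $\epsilon$. At real points it is real and $|H_\epsilon|^2=F_\epsilon$. Let $T_\epsilon$ be its Taylor polynomial of degree $3$ at $a$. By Cauchy's estimate, $|H_\epsilon-T_\epsilon|(a+\epsilon x)\leq C\epsilon^4$ for $x\in\B_1$ and small $\epsilon$. Also $\epsilon^{-6}|H_\epsilon(a+\epsilon x)|^2=f(x)+O(\epsilon)$ on $\B_1$. Hence
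\[|\epsilon^{-3}T_\epsilon(a+\epsilon x)|^2\longrightarrow f(x)\qquad\mbox{uniformly on }\B_1.\]
The cone of sums of squares of polynomials of degree at most $3$ is closed. So $f\in\Sigma$, a contradiction.
\end{proof}

Together with Theorem \ref{exponent} and the two endpoint cases at the end of Section 3, this determines all admissible weights in two situations.

\begin{cor}\label{iff}
Let $n\geq2$ and let $\w$ be any weight.

{\rm (a)} Suppose that $D_\K$ lies in an open hemisphere and that $\K$ is thick along some direction. Then $\cl_\w(P(g))=\psd(\K)$ if and only if $\sum_kw_k^{-1/2k}=\infty$.

{\rm (b)} Suppose that $\K$ is thick along two opposite directions. Then $\cl_\w(P(g))=\psd(\K)$ if and only if $\sum_kw_k^{-1/k}=\infty$.
\end{cor}

\subsection{The critical Gevrey exponent}
Let $s(g)$ be the supremum of the $s$ for which $\cl_{\w^s}(P(g))=\psd(\K)$. Let $s_{\det}(\K)$ be the supremum of the $s$ for which $\w^s$ is not indeterminate on $\K$.

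\begin{cor}\label{critical}
{\rm (a)} Both $s(g)$ and $s_{\det}(\K)$ are at least $1/\rho(D_\K)$. For every $D$ as in Theorem \ref{sharp}, both equal $1/\rho(D)$ for some $g$ with $D_\K=D_g=D$.

{\rm (b)} If $n\geq2$ and $\K$ is thick along $D\neq\emptyset$, both are at most $1/\rho(D)$.

{\rm (c)} Let $n\geq2$. Let $g^\tau$, for $\tau$ in an open interval, describe unbounded sets $\K^\tau$ such that $\K^\tau$ is thick along $D_{\K^{\tau'}}$ whenever $\tau<\tau'$. Then for all but countably many $\tau$, and every description $g$ of $\K^\tau$,
\[s(g)=s_{\det}(\K^\tau)=1/\rho(D_{\K^\tau}).\]
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Theorems \ref{closure}, \ref{sharp} and \ref{every}. They give (c) at every point of continuity of the monotone function $\tau\mapsto\rho(D_{\K^\tau})$.
\end{proof}

For a particular set, $s(g)$ can exceed $1/\rho(D_\K)$. The half-plane $x_1\geq0$ in $\R^2$, with generator $x_1$, has $\rho(D_\K)=1$ but $s(g)=2$. To see this, substitute $x_1=\xi^2$ as in Proposition \ref{stieltjes}, and recall that Carleman's condition in $n-1$ variables already gives a representing measure (Nussbaum's theorem; see \cite{marshall}). The upper bound is (b).

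\begin{ex}\label{sectors}
Let $n=2$, let $N$ be odd, and let $h={\rm Re}\,(x_1+\ii x_2)^N$. For $0<\tau\leq1/2$, the generators $g^\tau=(h,\,h^2-\tau^2|x|^{2N})$ define a union of $N$ equally spaced sectors, with directions
\[D^\tau=\{(\cos\varphi,\sin\varphi):\cos N\varphi\geq\tau\}.\]
No two of these directions are opposite, so $\rho(D^\tau)<1$. We show that $\rho(D^{1/2})\geq1-216/N$. By Corollary \ref{critical}, it follows that
\[1<s(g^\tau)\leq\frac N{N-216}\qquad(0<\tau<1/2,\ N>216).\]
So the critical exponent takes infinitely many values in $(1,2)$.

Let $N>216$. Let $F$ be nonconstant, of order less than $\rho<1$, with $|F|\leq1$ on $\Gamma(D^{1/2})$. By Theorem \ref{exponent}, $F$ is unbounded on $\R^2$. The function $|x|^{-\rho}\log^+|F(x)|$ tends to $0$ at the origin and at infinity, so it has a positive maximum at some $a\in\R^2$. Let $a^\perp$ be $a$ rotated by $\pi/2$, and put
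\[\psi(t):=\log|F(a+ta^\perp)|\,/\log|F(a)|.\]
Then $\psi(0)=1$ and $\psi(t)\leq(1+t^2)^{\rho/2}$. The direction of $a+ta^\perp$ is that of $a$ rotated by $\arctan t$. So it lies in $D^{1/2}$ for $t$ in an interval of length $2/N$ inside $(0,12/N]$, and $\psi\leq0$ there.

By Hadamard's theorem, $F(a+ta^\perp)=F(a)\prod_i(1-c_it)$ with $\sum_i|c_i|<\infty$. For every $c\in\C$,
\[\int_0^\infty\log|1-c^2t^2|\,\frac{dt}{t^2}\geq\int_0^\infty\log\big|1-|c|^2t^2\big|\,\frac{dt}{t^2}=0,\]
and the positive part of the first integrand has integral at most $\pi|c|$. So we may sum over the zeros. Using $(1+t^2)^{\rho/2}-1\leq\min(t^2/2,t^\rho)$, we obtain
\[0\leq\int_0^\infty\frac{\psi(t)+\psi(-t)-2}{t^2}\,dt\leq2\int_0^\infty\frac{(1+t^2)^{\rho/2}-1}{t^2}\,dt-\frac N{72}\leq\frac3{1-\rho}-\frac N{72}.\]
Hence $\rho\geq1-216/N$, as claimed.
\end{ex}

\subsection{A Positivstellensatz with smaller perturbations}
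The case $s=1$ of the following statement is the Positivstellensatz of \cite{lasserre}.

\begin{cor}\label{psatz}
Let $(\M,D)$ be $(P(g),D_\K)$ or $(Q(g),D_g)$, and let $s>0$ satisfy $s\rho(D)<1$. A polynomial $f$ is nonnegative on $\K$ if and only if for every $\epsilon>0$ there is $d$ with
\[f+\epsilon\,\Theta_d\in\M,\qquad\mbox{where}\quad\Theta_d:=1+\sum_{i=1}^n\sum_{k=1}^d\frac{x_i^{2k}}{((2k)!)^s}.\]
This equivalence is false for every $s>s(g)$.
\end{cor}

\begin{proof}
For fixed $x$, the numbers $\Theta_d(x)$ are bounded in $d$. This gives the ``if'' part.

Let $\w=\w^s$. By Hurwitz's sum of squares form of the arithmetic-geometric mean inequality, $\sum_ix_i^{2|\beta|}-x^{2\beta}\in\Sigma$ for $\beta\neq0$. Given $\alpha$ with $|\alpha|\leq2d$, write $\alpha=\beta+\gamma$ with $|\beta|,|\gamma|\leq\lceil|\alpha|/2\rceil$. Expanding $(x^\beta\pm x^\gamma)^2$ shows that $w_{|\alpha|}\Theta_d\pm x^\alpha\in\Sigma$. Hence $h+\Vert h\Vert_\w\Theta_d\in\Sigma$ whenever $\deg h\leq2d$. If $f\in\psd(\K)$, Theorem \ref{closure} gives $f=a+h$ with $a\in\M$ and $\Vert h\Vert_\w\leq\epsilon$. So $f+\epsilon\Theta_d\in\M$ for large $d$.

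Finally, for $s'<s$ the norms $\Vert\Theta_d\Vert_{\w^{s'}}$ are bounded in $d$. So the equivalence for $s$ implies $\cl_{\w^{s'}}(P(g))=\psd(\K)$ for all $s'<s$, and hence $s\leq s(g)$.
\end{proof}

\section{Appendix}

\begin{lem}\label{twoconstants}
Let $D\subseteq U\subseteq\Sph$, with $D$ compact and $U$ open, and let $0<\rho<1$. There are $R_0\geq2$ and $C_0$ with the following property. Let $u$ be plurisubharmonic with $u(z)\leq|z|^\rho$ on $\C^n$. Let $x\in\Gamma(D)$ with $|x|\geq R_0$, and let $a\geq0$ be an upper bound for $u$ on $\{\xi\in\Gamma(U):1\leq|\xi|\leq2|x|\}$. Then
\[u(z)\leq a+C_0|x|^{\rho-1}|z-x|\qquad\mbox{whenever }|z-x|\leq2|x|^{1-\rho}.\]
\end{lem}

\begin{proof}
Choose $\eta\in(0,1/4)$ such that $x+\B_{2\eta|x|}\subseteq\Gamma(U)$ for all $x\in\Gamma(D)$. Choose $R_0\geq2$ with $2R_0^{-\rho}<\eta$. Write $z=\xi+\ii\tau v$ with $\xi\in\R^n$, $v\in\Sph$ and $0\leq\tau\leq|z-x|$. Consider $\zeta\mapsto u(\xi+\zeta v)$ on the upper half-disc of radius $\eta|x|$. It is at most $a$ on the diameter and at most $(2|x|)^\rho$ on the arc. The harmonic measure of the arc at $\ii\tau$ is $\frac4\pi\arctan\frac\tau{\eta|x|}$. The maximum principle gives the result.
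\end{proof}

For an entire function $A$, put $Y_A:=(1-A)^2+|x|^2A^2$.

\begin{lem}\label{peak}
Let $D\subseteq\Sph$ be compact. Let $A$ be entire and real on $\R^n$, with $A(0)=1$ and $|x|^2A(x)$ bounded on $\Gamma(D)$. There are $\kappa\in(0,1)$ and a polynomial $\Phi(y)=(1-y)(1-\kappa y)^l$ such that $\kappa Y_A\leq1/2$ on $\Gamma(D)$ and $|\Phi|<1$ on $(0,1/\kappa]$. The function $G:=\Phi(Y_A)$ satisfies
\[G=1-q_0+O(|x|^3)\ \mbox{ at }0,\qquad|G|\leq\Delta^{-c}\ \mbox{ on }\Gamma(D),\]
for a positive definite quadratic form $q_0$ and some $c>0$.
\end{lem}

\begin{proof}
The function $Y_A$ is bounded on $\Gamma(D)$, which gives $\kappa$. Any $l$ with $(1-\kappa)^l<\kappa$ then gives $\Phi$. At the origin, $Y_A=|x|^2+\langle\nabla A(0),x\rangle^2+O(|x|^3)$, which gives the expansion of $G$. Since $Y_A>0$ on $\R^n\setminus\{0\}$, we have $|G|<1$ on $\Gamma(D)$. At infinity on $\Gamma(D)$, the function $1-Y_A=2A-\Delta A^2$ is $O(|x|^{-2})$, and so is $G$. The last inequality follows from these three facts by compactness.
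\end{proof}

\begin{lem}\label{needle}
Let $\rho(D)<\rho<1$, and let $E=1+|x|^{2d}$ with $d\geq2$. There are $T>1$, an integer $1\leq k\leq T^\rho$ and $p\in\R[x]$ with $p(0)=1$, such that $f(x):=E(x/T)^k-E(x)p(x)^2$ has the following properties:

{\rm (i)} $f>0$ on $\Gamma(D)$;

{\rm (ii)} at the origin, $f$ is a positive definite quadratic form plus $O(|x|^3)$;

{\rm (iii)} the leading form of $f$ is positive definite.
\end{lem}

\begin{proof}
Fix $\rho(D)<\rho_1<\rho_2<\rho$. We first find a function $A$ as in Lemma \ref{peak}, of order less than $\rho_1$. If $D=\emptyset$, take $A=1$. Otherwise let $F$ be nonconstant, of order less than $\rho_1$, and bounded on $\Gamma(U)$ for an open set $U\supseteq D$. It is not a polynomial, because a nonconstant polynomial is unbounded on every open cone. After scaling, $|F(z)|\leq\exp(|z|^{\rho_1})$ on $\C^n$ and $|F|\leq1$ on $\Gamma(U)$. Lemma \ref{twoconstants} and Cauchy's estimate give
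\[|\partial^\alpha F(x)|\leq C_\alpha|x|^{-|\alpha|(1-\rho_1)}\qquad(x\in\Gamma(D),\ |x|\geq R_0).\]
Choose $\alpha$ with $\partial^\alpha F(0)\neq0$ and $|\alpha|(1-\rho_1)\geq2$. Taking the real parts of the Taylor coefficients of $\partial^\alpha F/\partial^\alpha F(0)$ gives $A$.

A power of the function in Lemma \ref{peak} is an entire function $G$ of order less than $\rho_1$, with $|G|\leq\Delta^{-d}$ on $\Gamma(D)$ and $G=1-q_0+O(|x|^3)$, where $q_0$ is positive definite. For large $T$ put $k=\lfloor T^\rho\rfloor$ and $N=\lceil T^{\rho_2}\rceil$. Let $p$ be the Taylor polynomial of $G$ of degree $N$. Then $f=2q_0+O(|x|^3)$, which is (ii).

The homogeneous part of degree $j$ of $G$ is bounded by $H(|x|/2T)^j$, where $H=C\exp((2T)^{\rho_1})$. So on $\B_T$ we have $|G-p|\leq H2^{-N}(|x|/T)^2$. For large $T$ this gives $\sqrt E\,|G-p|\leq\frac14\min(1,|x|^2)$ on $\B_T$. On $\Gamma(D)$,
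\[\sqrt E\,|G|\leq\Delta^{-1}\leq1-\tfrac12\min(1,|x|^2).\]
Hence $Ep^2<1$ and $f>0$ on $\Gamma(D)\cap\B_T$.

If $v:=|x|/T\geq1$, then $|p|\leq2Hv^N$, and so
\[Ep^2\leq8H^2T^{2d}v^{2N+2d},\qquad E(x/T)^k\geq2^kv^{dk}.\]
For large $T$ we have $2^k>8H^2T^{2d}$ and $dk>2N+2d$. This completes (i). It also shows that $\hat f=(|x|/T)^{2dk}$, which is (iii).
\end{proof}

The last lemma is a variant of the Positivstellensatz of Putinar and Vasilescu \cite{pv}. It allows a nondegenerate zero, and it is uniform under dilation.

\begin{lem}\label{certificate}
Let $h=(h_1,\ldots,h_r)$ be nonzero polynomials. Let $f$ have properties {\rm (i)--(iii)} of Lemma \ref{needle} with $D=D_h$. There are $M$ and $t_0\geq1$ such that $\Delta(x/t)^Mf(x/t)\in Q(h)$ for all $t\geq t_0$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra of fractions $a/\Delta^i$ with $\deg a\leq2i$. Its elements extend continuously to the real projective space $X\supseteq\R^n$. By the Stone--Weierstrass theorem, $\mathcal A$ is dense in $C(X)$. With $d_j=\deg h_j$, put
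\[\gamma_j:=\hat h_j/\Delta^{d_j},\qquad\gamma_{j,t}:=t^{-d_j}h_j(tx)/\Delta^{d_j},\qquad\gamma_j^-:=\max(-\gamma_j,0).\]
Then $\gamma_{j,t}\to\gamma_j$ uniformly on $X$ as $t\to\infty$.

Let $\deg f=2l$. By (ii) we can write $\Delta^{1-l}f=x^THx$, where $H$ is a symmetric matrix with entries in $\mathcal A$. Let $I$ be the identity matrix, and put
\[Z:=\frac{|x|^2I-xx^T}\Delta,\qquad Z':=Z-\sum_j(\gamma_j^-)^2\gamma_j\,I.\]
Both are positive semidefinite on $X$, and $x^TZx=0$. For a unit vector $v$, the equality $v^TZ'v=0$ can hold only in three cases: at the origin; at a point $x\in\Gamma(D_h)$ with $v$ parallel to $x$; or at the point at infinity in the direction of $v$. In these cases $v^THv>0$, by (ii), (i) and (iii) respectively. By compactness there are $\lambda,\epsilon>0$ such that $H+\lambda Z'-\epsilon I$ is positive definite on $X$.

Approximate the square root of this matrix by a matrix $B$ with entries in $\mathcal A$, and approximate $\gamma_j^-$ by $a_j\in\mathcal A$. If the approximations are good enough and $t_0$ is large, then for $t\geq t_0$ the entries of
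\[R_t:=H+\lambda Z-\lambda\sum_ja_j^2\gamma_{j,t}\,I-B^TB\]
differ from those of $\epsilon I$ by at most $\epsilon/4n$. We have
\[\Delta^{1-l}f=|Bx|^2+\lambda|x|^2\sum_ja_j^2\gamma_{j,t}+x^TR_tx.\]
Writing $R_{ij}$ for the entries of $R_t$ and $\eta=\epsilon/2n$,
\begin{align*}
x^TR_tx={}&\sum_i\big(R_{ii}-(n-1)\eta\big)x_i^2\\
&+\frac12\sum_{i<j}\Big[(\eta+R_{ij})(x_i+x_j)^2+(\eta-R_{ij})(x_i-x_j)^2\Big].
\end{align*}
The functions $R_{ii}-(n-1)\eta$ and $\eta\pm R_{ij}$ belong to $\mathcal A$ and take values in $[\epsilon/4n,2\epsilon]$. They have a common denominator, a power of $\Delta$, that does not depend on $t$. By (F3) there is $M$, independent of $t$, such that $\Delta^Mf$ lies in the quadratic module generated by the $h_j(tx)$. Substituting $x/t$ for $x$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bw} R. Berr, T. W\"ormann, Positive polynomials on compact sets, \emph{Manuscripta Math.} 104 (2001), 135--143.

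\bibitem{bbcp} J.-M. Bony, F. Broglia, F. Colombini, L. Pernazza, Nonnegative functions as squares or sums of squares, \emph{J. Funct. Anal.} 232 (2006), 137--147.

\bibitem{dejeu} M. de Jeu, Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights, \emph{Ann. Probab.} 31 (2003), 1205--1227.

\bibitem{fritz} T. Fritz, A generalization of Strassen's Positivstellensatz, arXiv:1810.08667.

\bibitem{gks} M. Ghasemi, S. Kuhlmann, E. Samei, The moment problem for continuous positive semidefinite linear functionals, \emph{Arch. Math.} 100 (2013), 43--53.

\bibitem{ikr} M. Infusino, T. Kuna, A. Rota, The full infinite dimensional moment problem on semi-algebraic sets of generalized functions, \emph{J. Funct. Anal.} 267 (2014), 1382--1418.

\bibitem{kms} I. Klep, V. Magron, M. Sch\"otz, The effective Lasserre's perturbative Positivstellensatz, arXiv:2603.13954.

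\bibitem{koosis} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{lasserre} J. B. Lasserre, The $\K$-moment problem for continuous linear functionals, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2489--2504.

\bibitem{marbook} M. Marshall, \emph{Positive Polynomials and Sums of Squares}, Amer. Math. Soc., 2008.

\bibitem{marshall} M. Marshall, Application of localization to the multivariate moment problem II, arXiv:1410.4609.

\bibitem{ot} T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987), 197--204.

\bibitem{pv} M. Putinar, F.-H. Vasilescu, Solving moment problems by dimensional extension, \emph{Ann. of Math.} 149 (1999), 1087--1107.

\bibitem{reznick} B. Reznick, Uniform denominators in Hilbert's seventeenth problem, \emph{Math. Z.} 220 (1995), 75--97.

\bibitem{scheiderer} C. Scheiderer, Non-existence of degree bounds for weighted sums of squares representations, \emph{J. Complexity} 21 (2005), 823--844.

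\bibitem{sch91} K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, \emph{Math. Ann.} 289 (1991), 203--206.

\bibitem{schbook} K. Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem{sch20} K. Schm\"udgen, On the multidimensional $K$-moment problem, arXiv:2011.04025.

\end{thebibliography}

\end{document}
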